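\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{The Dimension of Heavy Sets for Convex Targets in the Two-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\epsilon}
\newcommand{\A}{\alpha}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\lowerdim}{\underline{\dim}_M}
\newcommand{\upperdim}{\overline{\dim}_M}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Let $A\subset\T^2$ be a disc, or any convex body with analytic boundary of positive curvature. A point is \emph{strictly heavy} for the rotation by $\A$ if each initial piece of its orbit visits $A$ more often than the area of $A$ predicts. For almost every dilate of $A$ and almost every $\A$, we prove that the set of these points satisfies
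\[\dim_H H(A,\A)=\dim_M H(A,\A)=\tfrac12 .\]
The general upper bound of Peres and Ralston is $3/2$ in this setting. We also show that the largest discrepancy up to time $n$ is $n^{1/4+o(1)}$ on every orbit, and that the points which stay heavy up to time $n$ have measure $n^{-3/4+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $\mu$ be Lebesgue measure on $\T^d=\R^d/\Z^d$, let $A\subset\T^d$ be closed, and let $\A\in\T^d$. Put
\[f=\chi_A-\mu(A),\qquad S_n(x)=\sum_{i=0}^{n-1}f(x+i\A).\]
The points that are heavy up to time $n$, and the \emph{strictly heavy set}, are
\[H_n=\{x: S_k(x)>0 \text{ for } 1\le k\le n\},\qquad H(A,\A)=\bigcap_{n\ge1}H_n .\]
By a lemma of Peres \cite{peres}, $H(A,\A)$ is nonempty when $\mu(A)$ is irrational. For an ergodic rotation it has measure zero, so one asks for its dimension.

Peres and Ralston \cite{PR} proved that for almost every $\A$,
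\[\lowerdim H(A,\A)\le \upperdim\partial A+\frac{d-\upperdim \partial A}{k},\]
where $k$ is the order to which $\mu(A)$ can be approximated from below by rationals. The last term is absent when $\mu(A)$ is rational. For a disc of typical radius in $\T^2$ the bound is $3/2$. Exact results have come from renormalization on the circle. Ralston \cite{ralston} showed that a half circle has exactly one strictly heavy point, while the points with all $S_n\ge0$ almost surely form a set of dimension strictly between $0$ and $1$; see also \cite{BR,DS}. For curved targets in higher dimension we know of no determination of the dimension, and of no positive lower bound. We settle the question in the plane.

Let $\Omega\subset\R^2$ be a compact convex body whose boundary is real-analytic with positive curvature. Fix $0<r_0<r_1<1/\operatorname{diam}\Omega$. From now on
\[A=r\Omega \bmod \Z^2,\]
and ``almost surely'' means for Lebesgue almost every $(r,\A)\in[r_0,r_1]\times\T^2$. This is the setting in which Dolgopyat and Fayad \cite{DF} proved that $n^{-1/4}S_n(x)$ has a limit law when $x$, $\A$ and $r$ are all random. We write $\dim_H$ for Hausdorff dimension and refer to \cite{falconer} for the definitions.

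Our main result is the following.

\begin{theorem}\label{main}
Almost surely,
\[\dim_H H(A,\A)=\lowerdim H(A,\A)=\upperdim H(A,\A)=\tfrac12 .\]
More precisely, almost surely the following hold for all $0\le\theta<1/4$ and $C\ge0$.
\begin{enumerate}
\item[(a)] The set $\{x: S_n(x)\ge -Cn^{\theta}\text{ for all }n\}$ has upper Minkowski dimension at most $1/2$.
\item[(b)] The set $\{x\in H(A,\A): S_n(x)\ge n^\theta\text{ for all large }n\}$ has Hausdorff dimension at least $1/2$.
\end{enumerate}
\end{theorem}

In particular, the points whose discrepancy is bounded below form a set of Hausdorff dimension $1/2$, and so do the points whose discrepancy tends to $+\infty$.

\begin{theorem}\label{growth}
Almost surely, as $n\to\infty$,
\[\max_{k\le n}|S_k(x)|=n^{1/4+o(1)}\quad\text{uniformly in }x\in\T^2,\]
and $\mu(H_n)=n^{-3/4+o(1)}$.
\end{theorem}

For comparison, the uniform upper bound obtained in \cite{BCGT2} for suitable algebraic $\A$ has exponent $1/3$. The exponent $3/4=1-1/4$ matches Molchan's persistence exponent for fractional Brownian motion \cite{molchan}; see \cite{AGP} for other processes with stationary increments.

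The value $1/2$ has a simple explanation. An orbit of length $n$ resolves the torus at scale $n^{-1/2}$, and its sums have size $n^{1/4}$. One therefore expects about $n^{1/4}$ times at which the sum is smaller than all later sums, and these times mark the heavy points. The link between heavy points and such record times is the idea behind \cite{PR}. The difficulty is that records may be nearly tied, in which case their number says little about where they lie. Moreover, heavy points are exceptional, so ties must be excluded on \emph{every} orbit. The next theorem does this.

\begin{theorem}\label{minima}
Almost surely, for every $\E>0$ there is a constant $C$ with the following property. For all $x\in\T^2$, all $L,N\ge1$, and every interval $I$ of at most $N$ nonnegative integers, the set
\[\Big\{t\in I: S_t(x)\le \min_{s\in I}S_s(x)+L^{1/4}\Big\}\]
can be covered by $CN^{\E}$ intervals of length $L$.
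\end{theorem}

Section \ref{sec:upper} reduces the sums to their resonant frequencies. It uses a fourth moment estimate, modelled on those of Huxley \cite{huxley} and of \cite{BCGT1} for lattice points in planar domains. Section \ref{sec:minima} proves Theorem \ref{minima}. From \cite{DF} we take the description of the resonances by a lattice in $\R^3$, and the idea that the dilation $r$ makes their phases independent. We need a quantitative form of this, which we prove from scratch. Section \ref{sec:main} deduces Theorems \ref{main} and \ref{growth}.

\section{Proof of the Upper Bound in Theorem \ref{growth}}\label{sec:upper}

We write $e(t)=e^{2\pi it}$, and $\Prob$, $\Ex$ refer to a uniformly chosen $(r,\A)$. The notation $X\lesssim Y$ means $X\le CY$. The constant may depend on $\Omega,r_0,r_1$, on fixed parameters such as $\E$, and, in almost sure statements, on $(r,\A)$. It never depends on the starting point or the time scale. A \emph{dyadic} number is a power of $2$. An \emph{$n$-window} is a set of integers $[jn,(j+1)n)$.

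For a function $G$ on $\T^2$, let $S_nG$ denote its ergodic sums, and put
\[G_n^*(x)=\max_{0\le s,t\le n}|S_tG(x)-S_sG(x)|.\]
Let $\omega(m)\in(-\frac12,\frac12]$ be $m\cdot\A$ modulo $1$. If $G$ has mean zero and an absolutely convergent Fourier series, then
\begin{equation}\label{trivial}
G_n^*\lesssim\sum_{m\ne0}|\widehat G(m)|\min\Big(n,\frac1{|\omega(m)|}\Big),\qquad
\Ex\min\Big(n,\frac1{|\omega(m)|}\Big)\lesssim\log 2n .
\end{equation}
By Borel--Cantelli, almost surely the distance from $t\A$ to $0$ in $\T^2$ is $\gtrsim t^{-1/2-\E}$ for all $t\ge1$ and $\E>0$. Hence, for every $\E>0$,
\begin{equation}\label{dioph}
\#\{0\le t<n: x+t\A\in Q\}\lesssim n^\E\quad\text{for every ball $Q$ of radius }n^{-1/2}.
\end{equation}

Translating $\Omega$ only translates the sets we study. So we assume that $0$ is interior to $\Omega$, and that $\Omega=-\Omega$ if $\Omega$ has a centre of symmetry (the \emph{symmetric case}). Let $h(\xi)=\max_{x\in\Omega}\xi\cdot x$, and let $\rho(\xi)$ be the radius of curvature at the boundary point with outer normal $\xi/|\xi|$. The stationary phase formula \cite{herz} says that for $m\ne0$,
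\begin{equation}\label{fourier}
\begin{gathered}
\widehat f(m)=f^+(m)+\overline{f^+(-m)}+O(|m|^{-5/2}),\\
f^+(m)=r^{1/2}a(m)|m|^{-3/2}e(-rh(m)),\qquad a(m)=\frac{e(3/8)}{2\pi}\rho(m)^{1/2}.
\end{gathered}
\end{equation}
For complex coefficients $\gamma(m)$ put
\[P_\gamma(x)=2\Re\sum_{m\ne0}\gamma(m)f^+(m)e(m\cdot x).\]

\begin{lemma}\label{three}
For $m_1,m_2,m_3\in\Z^2$ and $0<\lambda\le1$,
\[\Prob\big(\max_i|\omega(m_i)|\le\lambda\big)\lesssim\lambda^3\,\#\Big\{k\in\Z^3:|k|_\infty\le1/\lambda,\ \sum_i k_im_i=0\Big\}.\]
\end{lemma}

\begin{proof}
Majorize the indicator of $[-\lambda,\lambda]$ by a multiple of a Fej\'er kernel of degree at most $1/\lambda$, with coefficients $O(\lambda)$. Expand the product and integrate in $\A$.
\end{proof}

\begin{lemma}\label{fourth}
Let $M\ge2$ and $M^{-2}\lesssim\lambda\le1$. Suppose that $|\gamma|\le1$, that $\gamma$ may depend on $\A$ but not on $r$, and that $\gamma$ is supported where $M/2<|m|\le M$ and $|\omega(m)|\le\lambda$. Then
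\[\Ex\|P_\gamma\|_4^4\lesssim(\lambda^3M^{-1}+\lambda^2M^{-2})\log M.\]
\end{lemma}

\begin{proof}
Remove the bounded factor $r^{1/2}$. Integrate in $r$ against a nonnegative weight which is at least $1$ on $[r_0,r_1]$ and has Fourier transform supported in $[-1,1]$. This bounds the $r$-average of $\|P_\gamma\|_4^4$ by $CM^{-6}$ times the number of quadruples with $0<|m_i|\le M$,
\begin{equation}\label{quad}
m_1+m_2=m_3+m_4,\qquad |h(m_1)+h(m_2)-h(m_3)-h(m_4)|\le1,
\end{equation}
and $|\omega(m_i)|\le\lambda$. We apply Lemma \ref{three} to $m_1,m_2,m_3$ and treat $k=0$ and $k\ne0$ separately.

For $k=0$ we count the solutions of \eqref{quad}. Fix $s=m_1+m_2$. The function
\[\varphi(m)=h(m)+h(s-m)-h(s)\]
is convex, Lipschitz and nonnegative, with $\varphi(0)=0$. A disc of fixed radius rolls freely inside $\Omega$, which gives $\varphi(m)\gtrsim\operatorname{dist}(m,\R s)^2/|m|$. So the convex set $K_j=\{\varphi\le j\}\cap\{|m|\le2M\}$ has area $\lesssim M^{3/2}j^{1/2}$ for $j\ge1$.

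By convexity $tK_j\subset K_{tj}$ for $0\le t\le1$. Hence $K_{j+C}\setminus K_{j-C}$ has area $\lesssim M^{3/2}(j+1)^{-1/2}$. The same bound then holds for the number of integer points with $|m|\le M$ and $j\le\varphi(m)<j+1$. We sum the squares of these numbers over $j\lesssim M$, and then sum over $s$. This gives $\lesssim M^5\log M$ solutions, which contribute $\lambda^3M^5\log M$.

For $k\neq0$ we drop the inequality in \eqref{quad}. Let $X,Y\in\Z^3$ be the rows of the matrix $(m_1,m_2,m_3)$, so that $k\perp X,Y$. Suppose first that $X$ and $Y$ are independent, with primitive normal $q$. Then $|q|\lesssim M^2$, and there are $\lesssim1/(\lambda|q|)$ choices of $k$. The lattice $q^\perp\cap\Z^3$ has covolume $|q|$ and contains two independent vectors of length $\lesssim M$. So there are $\lesssim(M^2/|q|)^2$ pairs $X,Y$ for each $q$. The contribution is
\[\lesssim\lambda^2M^4\sum_{|q|\lesssim M^2}|q|^{-3}\lesssim\lambda^2M^4\log M.\]

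Otherwise $X$ and $Y$ are multiples of a primitive vector $X_0$ with $|X_0|\lesssim M$. There are $\lesssim M^2/|X_0|^2$ such pairs, and $\lesssim\lambda^{-1}+\lambda^{-2}/|X_0|$ choices of $k$. The contribution is $\lesssim\lambda^2M^3+\lambda M^2\log M\lesssim\lambda^2M^4\log M$.
\end{proof}

Fix a constant $0<c\le1/20$; it will be chosen in Section \ref{sec:minima}. For large dyadic $N$ define the resonant frequencies and the resonant part of $f$ by
\[\Lambda_N=\{m\ne0:|m|\le N^{1/2},\ |\omega(m)|\le N^{-1+5c}\},\qquad f_N=P_{\chi_{\Lambda_N}}.\]
The next proposition says that $f-f_N$ matters in very few windows, even after the orbit has been perturbed.

\begin{proposition}\label{remainder}
Almost surely the following holds for every $\E>0$. Let $N$ and $n$ be dyadic with $N^{1-c}\le n\le N$, and put $F=f-f_N$. Let $x\in\T^2$, let $t_1,\dots,t_q\in[0,N)$ lie in distinct $n$-windows, and let $y_i$ be within $N^{-1/2}$ of $x+t_i\A$. Then
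\[\sum_{i=1}^qF_n^*(y_i)^4\lesssim N^\E n .\]
\end{proposition}

\begin{proof}
Put $L=2n$, and let $\mathcal Y$ be the multiset of points $y_i-j\A$ with $0\le j<n$. Since $F_L^*(y_i-j\A)\ge F^*_n(y_i)$ and $\E$ is arbitrary, it suffices to prove
\begin{equation}\label{goal}
\sum_{y\in\mathcal Y}F_L^*(y)^4\lesssim N^{C\E}L^2 .
\end{equation}
No integer occurs more than twice as $t_i-j$. By \eqref{dioph}, every ball of radius $N^{-1/2}$ therefore contains $\lesssim N^\E$ points of $\mathcal Y$. Also $\#\mathcal Y\le N$. So any contribution to $F_L^*$ which is uniformly $\lesssim N^{1/4-c+\E}$ is acceptable in \eqref{goal}.

\emph{Smoothing.} Let $\psi\ge0$ be smooth and even, supported in the unit disc, with integral $1$. Put $M_1=N^{4/5}$ and $\psi_1(x)=M_1^2\psi(M_1x)$. If $C_0$ is large and $r^\pm=r\pm C_0/M_1$, then at every point
\[|f-f*\psi_1|\le g:=(\chi_{r^+\Omega}-\chi_{r^-\Omega})*\psi_1,\qquad \textstyle\int g\lesssim1/M_1 .\]
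Hence
\[F_L^*\le \textstyle L\int g+(g-\int g)_L^*+(f*\psi_1-f_N)_L^* .\]
The first term is $\lesssim N^{1/5}$, which is acceptable. By \eqref{fourier}, up to Fourier coefficients of size $O(|m|^{-5/2})$, the functions $g-\int g$ and $f*\psi_1-f_N$ equal $P_{\gamma_1}$ and $P_{\gamma_2}$, where
\begin{align*}
\gamma_1(m)&=\widehat\psi(m/M_1)\big(e(-C_0h(m)/M_1)-e(C_0h(m)/M_1)\big),\\
\gamma_2(m)&=\widehat\psi(m/M_1)-\chi_{\Lambda_N}(m).
\end{align*}
These coefficients do not depend on $r$. For $|m|\le N^{1/2}$ we have $\gamma_1=O(|m|/M_1)$ and $\gamma_2=1-\chi_{\Lambda_N}+O(|m|/M_1)$.

\emph{Small terms.} Collect the following terms: the errors $O(|m|^{-5/2})$; the frequencies $|m|>N^{9/10}$; the parts $O(|m|/M_1)$ just mentioned; and all terms with $|m|\le N^{1/2-2c}$. Their Fourier coefficients are majorized by a nonrandom sequence with sum $\lesssim N^{1/4-c}$. By \eqref{trivial}, Markov's inequality and Borel--Cantelli, they are almost surely acceptable.

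\emph{Main terms.} What remains is a sum of $O(\log N)$ functions $G=P_\gamma$. Each $\gamma$ is bounded and supported in a shell $M/2<|m|\le M$, and one of the following holds:
\begin{enumerate}
\item[(i)] $N^{1/2}\lesssim M\lesssim N^{9/10}$;
\item[(ii)] $N^{1/2-2c}\lesssim M\lesssim N^{1/2}$, and $|\omega(m)|>N^{-1+5c}$ on the support of $\gamma$.
\end{enumerate}
Splitting an interval of times into dyadic blocks gives
\[G_L^*(y)^4\lesssim(\log N)^3\sum_{\ell\le L\text{ dyadic}}\ \sum_{0\le j<L/\ell}|S_\ell G(y+j\ell\A)|^4 .\]
Let $M'=\max(M,N^{1/2})$. The trigonometric polynomial $S_\ell G$ is reproduced by convolution with a kernel bounded by $CM'^2(1+M'|x|)^{-3}$. By H\"older's inequality, the sum of $|S_\ell G|^4$ over any translate of $\mathcal Y$ is $\lesssim N^\E M'^2\|S_\ell G\|_4^4$. Therefore
\[\sum_{y\in\mathcal Y}G_L^*(y)^4\lesssim N^{2\E}\,Q,\qquad Q=M'^2\sum_{\ell\le L\text{ dyadic}}\frac L\ell\,\|S_\ell G\|_4^4 .\]
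The random variable $Q$ does not depend on $\mathcal Y$.

Passing from $G$ to $S_\ell G$ multiplies $\gamma(m)$ by $O(\min(\ell,1/|\omega(m)|))$. We split the frequencies dyadically according to $\max(1/\ell,|\omega(m)|)$ and apply Lemma \ref{fourth}. Its hypothesis $\lambda\gtrsim M^{-2}$ holds in both cases. We get
\[\Ex\|S_\ell G\|_4^4\lesssim(\log N)^5\big(\ell'/M+\ell'^2/M^2\big),\]
where $\ell'=\ell$ in case (i) and $\ell'=\min(\ell,N^{1-5c})$ in case (ii). So $\Ex Q$ is $\lesssim(\log N)^6(LM+L^2)$ in case (i), and $\lesssim(\log N)^6(LN^{1/2+2c}+LN^{1-c})$ in case (ii). Both are $\lesssim(\log N)^6L^2$. Markov's inequality and Borel--Cantelli, over the dyadic $N,L,M$, now give \eqref{goal}.
\end{proof}

Taking $q=1$ gives $\sup F_n^*\lesssim N^\E n^{1/4}$. Since $\sum_{0<|m|\le N^{1/2}}|m|^{-3/2}\lesssim N^{1/4}$, \eqref{trivial} and Borel--Cantelli give $\sup(f_N)^*_N\lesssim N^{1/4+\E}$ almost surely. Hence, almost surely,
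\begin{equation}\label{holder}
\sup_x f_n^*(x)\lesssim n^{1/4+\E}\qquad(n\ge1).
\end{equation}
This is the upper bound for the sums in Theorem \ref{growth}. It follows in turn that
\begin{equation}\label{holderN}
\sup_x(f_N)_n^*(x)\lesssim N^\E n^{1/4}\qquad(n\text{ dyadic},\ N^{1-c}\le n\le N).
\end{equation}

\section{Proof of Theorem \ref{minima}}\label{sec:minima}

In this section $N=2^J$ is large, and $z$ is the dyadic number with
\[(\log J)^2\le z<2(\log J)^2 .\]
Theorem \ref{minima} follows from a statement about a single scale.

\begin{proposition}\label{onescale}
If $c$ is small enough, then for each integer $w\ge3$ there is an integer $w'$ with the following property. Put $\sigma=z^{-w}$ and $\tau=z^{-w'}$. Let $\E>0$, and let $n$ be dyadic with $N^{1-c}\le n\le N^{1-\E}$. Outside a set of $(r,\A)$ of probability $O(1/z)$, for every $x$ and every interval of integers $I\subset[0,n]$, the set
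\[\Big\{t\in I:S_tf_N(x)\le\min_{s\in I}S_sf_N(x)+\tau n^{1/4}\Big\}\]
can be covered by $z^3$ intervals of length $\sigma n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{minima}]
Fix a small $\E>0$ and an integer $w\ge4/\E$, and put $b=z^w$. First let $J$ run through the sequence $\lceil(1+c/4)^i\rceil$. Along this sequence $z\asymp i^2$, so $\sum1/z<\infty$.

Consider the scales $n_j=Nb^{-j}$. Call a scale $n_j\ge N^{1-c}$ \emph{bad} if $n_j>N^{1-\E}$, or if the conclusion of Proposition \ref{onescale} fails for it. By Markov's inequality and Borel--Cantelli, almost surely there are at most $3\E J/\log_2b$ bad scales once $i$ is large.

Let $I\subset[0,N)$ and $L\ge N^{1-c}$, and let $T$ be the set in Theorem \ref{minima}. Let $Z_j$ be the number of $n_j$-windows that meet $T$. We always have $Z_{j+1}\le bZ_j$.

Now suppose that $n=n_j\ge LN^\E$ is not bad. By Proposition \ref{remainder}, the sums of $f-f_N$ oscillate by at most $\tau n^{1/4}/2$ on all but $N^\E$ of the $n$-windows. On each of the remaining windows, the points of $T$ are within $L^{1/4}+\tau n^{1/4}/2\le\tau n^{1/4}$ of the minimum of $S_tf_N(x)$ over the part of $I$ in that window. Therefore
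\[Z_{j+1}\le2z^3Z_j+bN^\E .\]
We have $(2z^3)^{J/\log_2b}\le N^{4/w}\le N^\E$, and the bad scales contribute a factor of at most $N^{3\E}$. So $Z_j\le N^{6\E}$ at the first $j$ with $n_j<LN^\E$. Thus $T$ is covered by $N^{8\E}$ intervals of length $L$.

Since $x$ is arbitrary, the position of $I$ is irrelevant. Every large $N'$ lies in $[N^{1/(1+c/3)},N]$ for some $N$ in our sequence. So for every interval of at most $N'$ times and every $L\ge N'^{1-c/2}$, the set $T$ is covered by $N'^{9\E}$ intervals of length $L$.

For smaller $L$, apply this with $N'^{1-c/2}$ in place of $L$, and repeat inside each of the covering intervals. This is legitimate because the minimum over a subinterval of $I$ is at least the minimum over $I$. The total number of intervals is $\lesssim N'^{18\E/c}$, and $\E$ is arbitrary.
\end{proof}

The rest of this section proves Proposition \ref{onescale}. The scale $n$ is now fixed.

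\subsection{The lattice of frequencies}

Consider the unimodular lattice
\[\mathcal L=\big\{\big(m/\sqrt n,\ n(m\cdot\A+j)\big):m\in\Z^2,\ j\in\Z\big\}\subset\R^2\times\R .\]
We write its elements as $v=(\xi_v,\zeta_v)$, with $m_v=\sqrt n\,\xi_v$. We may assume that $\zeta_v\ne0$ for $v\ne0$.

For dyadic $X>0$ and $Y\ge1$, the \emph{cell} $(X,Y)$ consists of the $v$ with $X/2<|\xi_v|\le X$ and $Y/2<|\zeta_v|\le Y$. The lower bound on $|\zeta_v|$ is omitted if $Y=1$. The \emph{size} of the cell is $\Gamma=Y\max(X,1/X)$. The expected number of points in a cell is $\lesssim X^2Y$. So, outside a set of $\A$ of probability $O(1/z)$,
\begin{equation}\label{cells}
\text{every cell contains at most }zX^2Y\Gamma^{1/10}\text{ points.}
\end{equation}

Assume \eqref{cells}. A nonempty cell with $X\le1$ satisfies $zX^{19/10}Y^{11/10}\ge1$. This gives $X\ge1/(zY)$ and $XY\ge z^{-2/3}\Gamma^{4/15}$. If $X\ge1$, then $XY=\Gamma$. In both cases
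\begin{equation}\label{ltwo}
\sum_{v\in\text{cell}}|\xi_v|^{-3}\min(1,|\zeta_v|^{-2})\lesssim \frac{z\,\Gamma^{1/10}}{XY}\lesssim z^2\Gamma^{-1/6}.
\end{equation}

Also every nonzero vector of $\mathcal L$ has length $\gtrsim1/z$. By Minkowski's second theorem, $\mathcal L$ has a basis $v_i=(\xi_i,\zeta_i)$, $i=1,2,3$, of vectors of length $\lesssim z^2$. Since the determinant is $\pm1$, we may assume that
\[z^{-4}\lesssim|\zeta_1|\lesssim z^2 .\]
Let $u_v\in\Z^3$ be the coordinates of $v$ in this basis. Cramer's rule gives $|u_v|\lesssim z^4|v|$. Let $B$ be the $2\times3$ integer matrix with columns $m_{v_i}$, so that $m_v=Bu_v$.

We identify $\Lambda_N$ with
\[\{v\in\mathcal L:0<|\xi_v|\le(N/n)^{1/2},\ |\zeta_v|\le nN^{-1+5c}\}.\]
Its elements satisfy $|u_v|\le N^{6c}$, so $\#\Lambda_N\le N^{19c}$.

\subsection{The phases satisfy no short relation}

Call two primitive vectors \emph{equivalent} if they are equal or, in the symmetric case only, opposite. A \emph{relation} of length $P$ and height $U\ge2$ is a function on real $2\times3$ matrices of the form
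\[\Phi(B)=\sum_{i=1}^Pq_i\,h(Bu_i).\]
Here the $u_i\in\Z^3$ are pairwise inequivalent primitive vectors, the $q_i$ are nonzero integers, and $|u_i|,|q_i|\le U$.

\begin{lemma}\label{sublevel}
There are $C,\kappa>0$, depending only on $\Omega$, such that for every relation and every $0<\delta<1$, the part of the unit ball of $\R^{2\times3}$ where $|\Phi|\le\delta$ has measure at most $(CPU)^{CP}\delta^{\kappa/P^2}$.
\end{lemma}

\begin{proof}
Let $q'$ be the coefficient of $h(-Bu_1)$ in $\Phi$ if $-u_1$ is one of the $u_i$, and let $q'=0$ otherwise. Put
\[\tilde h(\xi)=q_1h(\xi)+q'h(-\xi),\qquad\tilde\rho(\xi)=q_1\rho(\xi)+q'\rho(-\xi).\]
In the symmetric case $q'=0$, so $|\tilde\rho|\gtrsim1$. In the other case $\rho(\xi)$ and $\rho(-\xi)$ are linearly independent analytic functions on the circle. Indeed, proportional radii of curvature would be equal, since they have the same integral, and $\Omega$ would then have a centre of symmetry. By compactness, $\tilde\rho$ then has at each point a derivative of bounded order with modulus $\gtrsim1$.

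We use the following one-dimensional estimate \cite[Proposition 2.1]{CCW}: if $|\varphi^{(j)}|\ge\lambda$ on an interval, then the subset where $|\varphi|\le\delta$ has length at most $Cj(\delta/\lambda)^{1/j}$. It shows that for some $\kappa_0>0$ and all $0<\gamma<1$, the conditions
\begin{equation}\label{goodB}
|\tilde\rho(Bu_1)|\ge\gamma,\qquad |Bu_i|\ge\gamma\quad(1\le i\le P)
\end{equation}
hold outside a subset of the unit ball of measure $\lesssim P\gamma^{\kappa_0}$.

Fix $B$ satisfying \eqref{goodB}. Put $\xi=Bu_1$ and $\nu=\xi/|\xi|$. For each $u_i\ne\pm u_1$ let $u_i'=u_i\times(u_1\times u_i)$. Then $u_i'\cdot u_i=0$, $u_i'\cdot u_1\ge1$ and $|u_i'|\le U^3$. Differentiate $\Phi$ once in each of the constant directions $\nu u_i'^{\,T}$, and twice in the direction $\nu^\perp u_1^T$. The total order is some $j\le P+1$.

These derivatives annihilate every term except $\tilde h(Bu_1)$. Since $D^2\tilde h(t\nu)[\nu^\perp,\nu^\perp]=\tilde\rho(\nu)/t$, the result has modulus at least
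\[(j-2)!\,|\tilde\rho(\nu)|\,|\xi|^{1-j}\ge\gamma U^{1-j}.\]
By polarization, there is a unit direction $E$ with $|\partial_E^j\Phi(B)|\ge e^{-j}\gamma U^{-4j}$.

Analyticity gives $\|D^lh(\xi)\|\le C^{l+1}l!\,|\xi|^{1-l}$ for all $l$. So the derivatives of $\Phi$ of order $j+1$ are at most $(CPU/\gamma)^{CP}$ within distance $\gamma/(2U)$ of $B$. Hence, with $\varrho=(\gamma/(CPU))^{C'P}$ and $C'$ large, we have $|\partial_E^j\Phi|\ge\varrho$ on the ball of radius $\varrho$ about $B$. By the one-dimensional estimate, $\{|\Phi|\le\delta\}$ occupies a proportion $\lesssim P\varrho^{-2}\delta^{1/(P+1)}$ of this ball.

Cover the set \eqref{goodB} by such balls with bounded overlap. The measure in the lemma is then
\[\lesssim P\gamma^{\kappa_0}+P(CPU/\gamma)^{2C'P}\delta^{1/(P+1)}.\]
Take $\gamma=\delta^{1/(4C'P(P+1))}$.
\end{proof}

\begin{lemma}\label{norel}
Fix an integer $p$. If $c$ is small enough in terms of $p$ and $\Omega$, then outside a set of $\A$ of probability $O(1/z)$, condition \eqref{cells} holds and the basis matrix satisfies $|\Phi(B)|\ge N^{1/4}$ for all relations of the following two kinds:
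\begin{enumerate}
\item[(i)] length at most $2p$ and height $N^{6c}$;
\item[(ii)] length at most $J^{1/10}$ and height $\exp(J^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The basis matrix lies in a ball of radius $R_0=Cz^2\sqrt n$. If $|\Phi(B)|<N^{1/4}$, then $|\Phi|\le2N^{1/4}$ on the unit cube centred at $B$. We use homogeneity and Lemma \ref{sublevel} with $\delta=N^{-1/8}$. The number of such integer matrices is
\[\lesssim R_0^6\,(CPU)^{CP}N^{-\kappa/(8P^2)}.\]

Next we bound the probability that a given matrix $B=(m_1,m_2,m_3)$ is the basis matrix. Let $q$ be its vector of signed $2\times2$ minors, so that $\sum q_im_i=0$. Expanding the determinant of the basis shows that $q$ is primitive and that $\sum q_i\zeta_i=\pm n$. Hence $|q|\gtrsim n/z^2$. Also $|\omega(m_i)|\lesssim z^2/n$. By Lemma \ref{three}, the probability is $\lesssim z^6n^{-3}$.

There are at most $(3U)^{4P}$ relations of length $P$ and height $U$. So the total probability of failure, given \eqref{cells}, is
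\[\lesssim z^{18}\sum_P(CPU)^{CP}N^{-\kappa/(8P^2)} .\]
This is $O(1/z)$ in case (ii), and also in case (i) if $c$ is small.
\end{proof}

The integer $p$ is an absolute constant chosen below. We take $c$ small enough for Lemma \ref{norel}, and with $19cp\le1/4$. From now on we fix $\A$ as in Lemma \ref{norel}, and only $r$ is random. For each relation in that lemma,
\begin{equation}\label{decay}
|\Ex_r\,e(kr\Phi(B))|\lesssim N^{-1/4}\qquad(k\in\Z\setminus\{0\}).
\end{equation}

\subsection{Reduction to a few phases}

Put $y=B^Tx\in\T^3$, so that $m_v\cdot x=u_v\cdot y$. For $s\in[0,1]$ with $ns\in\Z$,
\begin{equation}\label{landscape}
\frac{S_{ns}f_N(x)}{r^{1/2}n^{1/4}}=2\Re\sum_{v\in\Lambda_N}g_v(s)\,e\big(u_v\cdot y-rh(m_v)\big),
\end{equation}
where
\[g_v(s)=a(m_v)|\xi_v|^{-3/2}\frac{e(s\zeta_v)-1}{n(e(\zeta_v/n)-1)} .\]
We now let $y\in\T^3$ and $s\in[0,1]$ be arbitrary. Note that $|g_v|\lesssim|\xi_v|^{-3/2}\min(1,1/|\zeta_v|)$ and $|g_v'|\lesssim|\xi_v|^{-3/2}$.

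Fix $k\ge1$ and a cell of size $\Gamma$. Let $\Sigma(y,s)$ be the part of the sum in \eqref{landscape} that comes from vectors $kv$, with $v$ primitive and in this cell. Merge the terms with equivalent $v$, which have the same phase, and expand $\Ex_r|\Sigma|^{2p}$.

The diagonal terms give $\lesssim(\sum|g_{kv}|^2)^p$. By \eqref{decay}, the other terms give
\[\lesssim N^{-1/4}\Big(\sum|g_{kv}|\Big)^{2p}\le N^{-1/4+19cp}\Big(\sum|g_{kv}|^2\Big)^p .\]
So \eqref{ltwo} yields $\Ex_r|\Sigma|^{2p}\lesssim(k^{-3}z^2\Gamma^{-1/6})^p$. Therefore, for each $(y,s)$,
\[\Prob_r\big(|\Sigma(y,s)|>z^2k^{-35/24}\Gamma^{-1/24}\big)\lesssim z^{-2p}(k\Gamma)^{-p/12}.\]

The function $\Sigma$ has Lipschitz constant at most $(zk\Gamma)^C$, with $C$ absolute. Up to an error $k^{-2}\Gamma^{-1}$, its supremum is thus attained on a fixed net of $(zk\Gamma)^{C''}$ points, with $C''$ an absolute integer. Take $p=12(C''+2)$. There are $\lesssim\log2\Gamma$ cells of size $\Gamma$. A union bound shows that, outside probability $O(1/z)$,
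\[\sup_{y,s}|\Sigma|\lesssim z^2k^{-35/24}\Gamma^{-1/24}\quad\text{for all $k$ and all cells.}\]

Put $D=\tau^{-30}$, and assume $w'\ge10$. The terms with $k>D$ or $\Gamma>D$ then contribute $\lesssim z^2D^{-1/25}\le\tau$ in total. All the other vectors $kv$ belong to $\Lambda_N$ when $N$ is large, because $n\le N^{1-\E}$ and $D$ is a fixed power of $z$.

Let $[v]$ run over the equivalence classes of primitive vectors in cells of size at most $D$, and let $P$ be the number of these classes. For $\beta\in\T^P$ define
\[W(y,s,\beta)=2\Re\sum_v\sum_{k=1}^{D}g_{kv}(s)\,e\big(k\,u_v\cdot y-k\beta_{[v]}\big),\]
where $v$ runs over those primitive vectors. Let $\beta(r)$ have coordinates $rh(m_v)\bmod1$. We have shown that, outside probability $O(1/z)$, for all $x$ and all $s\in[0,1]$ with $ns\in\Z$,
\begin{equation}\label{core}
\frac{S_{ns}f_N(x)}{r^{1/2}n^{1/4}}=W(B^Tx,s,\beta(r))+O(\tau).
\end{equation}
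For an absolute constant $C_2\geq1$, we have $P\le D^{C_2}$, and $W$ is $D^{C_2}$-Lipschitz in all its variables. We use the maximum norm for $\beta$.

\subsection{Multiple ties are unlikely}

Let $\mathcal N$ be a $\tau D^{-C_2}$-net in $\T^3$. We can arrange that $\#\mathcal N\le\tau^{-C_1}$ for an absolute integer $C_1$. Put
\[K=C_1+3,\qquad w'=4K(w+8),\qquad\sigma'=z^{-w-8},\qquad\varsigma=\sigma|\zeta_1| .\]
Thus $z^{-w-4}\lesssim\varsigma\lesssim1/z$.

A \emph{configuration} is a point $y\in\mathcal N$ together with multiples $s_1,\dots,s_K\in[0,1)$ of $\sigma'$, such that the $2K$ points
\[\pm\varphi_a,\qquad\varphi_a=y_1+\zeta_1\big(s_a-\tfrac1{2n}\big),\]
are at mutual distance at least $\varsigma/2$ in $\T$. For a configuration put
\[V_a(\beta)=\min_{s_a\le s\le s_a+\sigma'}W(y,s,\beta).\]
Let $\mathcal T(\Delta)$ be the set of $\beta\in\T^P$ for which some configuration has $V_1(\beta),\dots,V_K(\beta)$ all within $\Delta$ of one another.

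\begin{lemma}\label{ties}
For each fixed $C$, the Haar measure of $\mathcal T(C\tau)$ is $\lesssim\tau$.
\end{lemma}

\begin{proof}
Fix a configuration, and let $\beta$ be Haar distributed. Put $R=z^{w+5}$. We use the pairwise inequivalent primitive vectors
\[v^{(t)}=tv_1+v_2=(\xi^{(t)},\zeta^{(t)}),\qquad1\le t\le R .\]
They have length $\lesssim z^{w+7}$. So they lie in cells of size $\lesssim z^{2w+15}$, and they occur in $W$. Write $\beta_t$ for their phases, and put
\[\mathcal A_t=|\xi^{(t)}|^{-3/2}|\zeta^{(t)}|^{-1}\gtrsim z^{-3(w+7)}.\]

Deleting the term $-1$ from the numerators of the $g_{kv}$ changes $W$ by a quantity independent of $s$. This does not affect the differences $V_a-V_{a'}$, so we delete it. Let $W_t(s,\beta_t)$ be the part of $W$ that involves $\beta_t$, and put $G_t=\mathcal A_t^{-1}\partial W_t/\partial\beta_t$. The $k$th harmonic of $G_t$ has size $O(k^{-3/2})$. Hence $|G_t|\lesssim1$ and
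\begin{equation}\label{half}
|G_t(s,\beta_t)-G_t(s',\beta_t')|\lesssim\big(|\beta_t-\beta'_t|+|\zeta^{(t)}||s-s'|\big)^{1/2}.
\end{equation}
Let $\mathbf G_t(\beta_t)=(G_t(s_a,\beta_t))_{a=1}^K\in\R^K$. Let $\mathcal E\subset\R^K$ be the hyperplane of vectors with coordinate sum zero.

\emph{The vectors $\mathbf G_t$ usually span.} Fix a unit vector $\lambda\in\mathcal E$. Put $\vartheta_a=y_2+\zeta_2(s_a-\frac1{2n})$. The coefficient of $e(-\beta_t)$ in $W_t(s_a,\beta_t)$ is
\[a(m_{v^{(t)}})\,|\xi^{(t)}|^{-3/2}\cdot\frac{e(\vartheta_a+t\varphi_a)}{2in\sin(\pi\zeta^{(t)}/n)},\]
except that in the symmetric case the last fraction is replaced by twice its real part. In both cases the first Fourier coefficient of $\lambda\cdot\mathbf G_t$ has modulus $\gtrsim|\ell_t|$, where
\[\ell_t=\sum_a\lambda_a\sin2\pi(\vartheta_a+t\varphi_a).\]
We sum geometric series and use the separation of the points $\pm\varphi_a$. Since $R\varsigma\gtrsim z$, this gives
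\[\sum_{t\le R}\ell_t^2=R/2+O(K/\varsigma)\ge R/4 .\]
As $\ell_t^2\le K$, at least $R/(8K)$ indices $t$ have $\ell_t^2\ge1/8$.

For each such $t$, the bounded function $\lambda\cdot\mathbf G_t$ has $L^1$ norm $\gtrsim1$. So $|\lambda\cdot\mathbf G_t|\ge c_1$ with probability at least $c_2$, for some constants $c_1,c_2>0$. These events are independent. Apply this to a finite net of vectors $\lambda$. We find a constant $c_3>0$ such that, outside probability $O(e^{-c_3R})$,
\begin{equation}\label{span}
\max_t|\lambda\cdot\mathbf G_t(\beta_t)|\ge c_1/2\quad\text{for every unit vector }\lambda\in\mathcal E .
\end{equation}

When \eqref{span} holds, choose $K-1$ indices for which the projections of the $\mathbf G_t$ to $\mathcal E$ span the largest volume. Every other projection is a combination of these with coefficients in $[-1,1]$. So the chosen projections form a matrix whose least singular value is at least $c_4=c_1/(2K)$.

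\emph{Spanning prevents ties.} Partition $\T^P$ into cubes of a small constant side $\varrho$. The cubes that contain no point satisfying \eqref{span} have total measure $O(e^{-c_3R})$. In any other cube, fix such a point $\beta^0$ and the corresponding $K-1$ indices.

Let $\beta$ and $\beta'$ be points of this cube that differ only in those coordinates, and put $d_t=\mathcal A_t(\beta'_t-\beta_t)$. We have $|\zeta^{(t)}|\sigma'\lesssim1/z$. By \eqref{half}, uniformly for $s\in[s_a,s_a+\sigma']$,
\[W(y,s,\beta')-W(y,s,\beta)=\sum_td_t\,G_t(s_a,\beta_t^0)+O(\varrho^{1/2}|d|).\]
The main term does not depend on $s$, so the same formula holds for $V_a(\beta')-V_a(\beta)$. If $\varrho$ is small, the projection of $V(\beta')-V(\beta)$ to $\mathcal E$ therefore has length at least $c_4|d|/2$.

If the $V_a$ are within $C\tau$ of one another at both $\beta$ and $\beta'$, it follows that $|d|\lesssim\tau$. By Fubini's theorem, such points occupy a proportion $\lesssim(\tau z^{3(w+7)})^{K-1}$ of the cube.

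There are at most $\tau^{-C_1}z^{(w+8)K}$ configurations. By the choice of $K$ and $w'$,
\[\tau^{-C_1}z^{(w+8)K}\Big((\tau z^{3(w+7)})^{K-1}+e^{-c_3R}\Big)\lesssim\tau .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{onescale}]
Suppose that \eqref{core} holds, and that the conclusion fails for some $x$ and $I$. Rescale time by $1/n$, and put $\tilde y=B^Tx$. Discard the near-minimal times that are within $\sigma$ of an endpoint of $I/n$.

For any $\varphi$, the set of $s\in[0,1]$ for which $\tilde y_1+\zeta_1s$ is within $\varsigma$ of $\varphi$ modulo $1$ is covered by $O(z^2)$ intervals of length $\sigma$. The near-minimal times cannot be covered by $z^3$ such intervals. So we can choose $K$ of them, $\tilde s_1,\dots,\tilde s_K$, one after another, so that the $2K$ points $\pm(\tilde y_1+\zeta_1\tilde s_a)$ are $\varsigma$-separated.

Round each $\tilde s_a$ down to a multiple $s_a$ of $\sigma'$, and move $\tilde y$ to a nearest point of $\mathcal N$. This gives a configuration. Each interval $[s_a,s_a+\sigma']$ lies in the convex hull of $I/n$ and contains a near-minimal time. By \eqref{core} and the Lipschitz bound, every $V_a(\beta(r))$ equals $r^{-1/2}n^{-1/4}\min_{t\in I}S_tf_N(x)+O(\tau)$. Thus $\beta(r)\in\mathcal T(C\tau)$.

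It remains to bound the probability of this event. Partition $\T^P$ into cubes of side $1/Q$, where $Q=\lceil2D^{C_2}/\tau\rceil$. Every cube that meets $\mathcal T(C\tau)$ lies in $\mathcal T((C+1)\tau)$.

We use the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}. For an integer $U\ge1$, it bounds the box discrepancy of a distribution on $\T^P$ by $C^P$ times the sum of $1/U$ and the moduli of its Fourier coefficients at the nonzero frequencies of maximum norm at most $U$. Take $U=\lfloor\exp(J^{1/4})\rfloor$. Both $P$ and $Q$ are $(\log J)^{O(1)}$. By \eqref{decay}, for relations of kind (ii), the discrepancy of $\beta(r)$ is at most
\[C^P\big(1/U+(3U)^PN^{-1/4}\big)\le Q^{-P}.\]
So each cube has probability at most twice its Haar measure. Lemma \ref{ties} now gives $\Prob_r(\beta(r)\in\mathcal T(C\tau))\lesssim\tau\le1/z$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{growth}}\label{sec:main}

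Fix $(r,\A)$ satisfying Theorem \ref{minima}, Proposition \ref{remainder}, \eqref{dioph}, \eqref{holder} and \eqref{holderN}. The rest of the argument is deterministic. We write $S_t$ for $S_t(x)$ when $x$ is understood.

\begin{lemma}\label{records}
Let $I$ be an interval of at most $N$ times, and let $L\ge1$. Let $T\subset I$ be such that $S_s\ge S_t-L^{1/4}$ whenever $t\in T$, $s\in I$ and $s\ge t$. If the values $S_t$, $t\in T$, lie in an interval of length $\ell$, then $T$ can be covered by $\lesssim N^\E(1+\ell L^{-1/4})$ intervals of length $L$.
\end{lemma}

\begin{proof}
Divide the values into bands of height $L^{1/4}$. For a given band, let $t_0$ be the first time of $T$ whose value lies in it. All such times are within $2L^{1/4}$ of the minimum of $S$ on $I\cap[t_0,\infty)$. Apply Theorem \ref{minima} with $16L$ in place of $L$.
\end{proof}

\begin{lemma}\label{rise}
For every $\E>0$, all large $N$ and every $x$, there are times $0\le t_0<t_1\le N$ with $S_{t_1}-S_{t_0}\ge N^{1/4-\E}$.
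\end{lemma}

\begin{proof}
Assume that $\E<1/4$ and that there are no such times. Put $\Delta=N^{1/4-\E}$. By \eqref{holder}, we can split $[0,N]$ into $O(N^{3\E/2})$ nearly equal intervals, on one of which the net decrease of $S$ is at most $\Delta$. Since $S$ never rises by $\Delta$, it oscillates by at most $3\Delta$ on that interval. Theorem \ref{minima} bounds the length of the interval by $O(N^\E\Delta^4)=O(N^{1-3\E})$. But its length is $\gtrsim N^{1-3\E/2}$, a contradiction.
\end{proof}

Given $x$ and $N$, take $t_1$ from Lemma \ref{rise}, and put
\[\underline S_t=\min_{t\le s\le t_1}S_s,\qquad\pi_t=\underline S_{t+1}-\underline S_t\quad(0\le t<t_1).\]
We call $\pi_t$ the \emph{weight} of the time $t$. The total weight $\Pi$ is at least $N^{1/4-\E}$. If $\pi_t>0$, then
\begin{equation}\label{weights}
S_t=\underline S_t,\qquad \pi_t\le1,\qquad x+t\A\in H_{t_1-t}.
\end{equation}
The weight of $n$ consecutive times is at most the oscillation of $S$ over them, which is $\lesssim n^{1/4+\E}$.

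\subsection{Proof of Theorem \ref{growth}}

The first assertion follows from \eqref{holder} and Lemma \ref{rise}.

Lemma \ref{records} with $L=1$ shows that for every $x$, the number of $t<n$ with $x+t\A\in H_n$ is $\lesssim n^{1/4+2\E}$. Integrating in $x$ gives $\mu(H_n)\lesssim n^{-3/4+2\E}$.

Conversely, let $N=\lceil n^{1+\eta}\rceil$, with $\E$ small in terms of $\eta$. The last $n$ times before $t_1$ carry less than half of the total weight. By \eqref{weights}, for every $x$ at least $N^{1/4-\E}/2$ times $t<N$ satisfy $x+t\A\in H_n$. So $\mu(H_n)\ge N^{-3/4-\E}/2$. Since $\eta$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{main}(a)}

Let $\mathcal H$ be the set in (a). Fix a small $\eta>0$, and put $\E=\eta^2$. Let $N$ be large and dyadic, and let $b$ be dyadic with $N^\eta\le b<2N^\eta$. Put
\[\delta=N^{-1/2}/b,\qquad n_j=Nb^{-j},\]
and let $L$ be the first $n_j$ that is less than $N^{1-c}$.

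Fix $x$. Let $T$ be the set of $t\in[0,N)$ for which $x_t=x+t\A$ is within $\delta$ of some point $y_t\in\mathcal H$. Let $Z_j$ be the number of $n_j$-windows that meet $T$.

Take $n=n_j>L$, and put $\Delta=(n/b)^{1/4}$ and $F=f-f_N$. Call an $n$-window \emph{irregular} if it contains some $t\in T$ with $F_n^*(x_t)>\Delta$ or $F_n^*(y_t)>\Delta$. By Proposition \ref{remainder}, there are $\lesssim bN^\E$ irregular windows.

The trigonometric polynomial $S_kf_N$ has degree at most $N^{1/2}$. So Bernstein's inequality and \eqref{holderN} give
\[|S_kf_N(x_t)-S_kf_N(y_t)|\lesssim\delta N^{1/2}N^\E n^{1/4}=o(\Delta)\qquad(k\le n).\]
Also $n^\theta=o(\Delta)$ if $\eta$ is small. Hence, if $t\in T$ lies in a regular window,
\[S_k(x_t)\ge S_k(y_t)-3\Delta\ge-4\Delta\qquad(k\le n).\]
By Lemma \ref{records} and \eqref{holder}, the part of $T$ in a regular window meets $\lesssim b^{1/4}N^{2\E}$ windows of length $n/b$. So
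\[Z_{j+1}\lesssim b^{1/4}N^{2\E}Z_j+b^2N^\E .\]
There are at most $1+c/\eta$ steps. We conclude that $T$ meets $\lesssim(N/L)^{1/4}N^{C\eta}$ windows of length $L$, with $C$ absolute.

Let $\mathcal M(\varrho)$ be the least number of balls of radius $\varrho$ that cover $\mathcal H$. Let $\mathcal H_\delta$ be the $\delta$-neighbourhood of $\mathcal H$. By \eqref{dioph}, each $L$-window contains $\lesssim N^\E\mathcal M(L^{-1/2})$ elements of $T$. Integrating $\#T$ over $x$ gives
\[N\mu(\mathcal H_\delta)\lesssim\mathcal M(L^{-1/2})\,(N/L)^{1/4}N^{C\eta}.\]
On the other hand,
\[\mathcal M(N^{-1/2})\le\mathcal M(\delta)\lesssim\delta^{-2}\mu(\mathcal H_\delta)=b^2N\mu(\mathcal H_\delta).\]
Since $L=N^{1-c+O(\eta)}$, the number $s=\upperdim\mathcal H$ satisfies
\[\frac s2\le(1-c)\frac s2+\frac c4+O(\eta).\]
Letting $\eta\to0$ gives $s\le1/2$. \qed

\subsection{Proof of Theorem \ref{main}(b)}

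Fix $0<\eta<1/20$ with
\[\frac{1/4-2\eta}{1+5\eta}>\theta,\]
and put $\E=\eta/10$. Choose dyadic numbers $n_i$ with $n_0$ large and $n_i^{1+5\eta}\le n_{i+1}<2n_i^{1+5\eta}$. Fix any $x$, take $N=n_j$, and consider the weights $\pi_t$.

Call an $n_i$-window \emph{rich} if its weight is at least $n_i^{1/4-\eta}$. The top window $[0,N)$ is rich.

Consider a rich $n_{i+1}$-window, of weight $\ell$. Then $\ell\ge n_i^{1/4}$, by the choice of $\eta$. By \eqref{weights}, the values of $S$ at its times of positive weight lie in an interval of length $\ell$. By Lemma \ref{records}, these times meet $\lesssim n_{i+1}^\E\,\ell\,n_i^{-1/4}$ windows of length $n_i$. So the $n_i$-windows inside it that are not rich have total weight
\[\lesssim\ell\,n_{i+1}^\E\,n_i^{-\eta}\lesssim\ell\,n_i^{-\eta/2}.\]

We discard a time $t$ if, for some $i\le j$, one of the following holds:
\begin{itemize}
\item its $n_i$-window is not rich;
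\item its $n_i$-window is rich, but the times $s\ge t$ in that window have total weight less than $n_i^{1/4-2\eta}$.
\end{itemize}
For the first condition, consider the largest such $i$ and use the estimate above. The second condition removes at most a proportion $n_i^{-\eta}$ of the weight of each rich $n_i$-window. So the discarded weight is $\lesssim\Pi\sum_in_i^{-\eta/2}$, which is at most $\Pi/2$ if $n_0$ is large.

Let $\nu_j$ be the probability measure that gives $x+t\A$ mass proportional to $\pi_t$, for each retained time $t$. Let $Q$ be a ball of radius $n_i^{-1/2}$, with $i\le j$. There are at most $\Pi\,n_i^{-1/4+\eta}$ rich $n_i$-windows. By \eqref{dioph}, each of them contains $\lesssim n_i^\eta$ visits to $Q$, and each visit has weight at most $1$. Therefore
\[\nu_j(Q)\lesssim n_i^{-1/4+2\eta}.\]
So a weak limit point $\nu$ of the $\nu_j$ gives every ball of radius $\varrho$ mass $\lesssim\varrho^{(1/2-4\eta)/(1+5\eta)}$.

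It remains to locate $\nu$. If $t$ is retained and $\pi_t>0$, then
\[S_k(x+t\A)\ge n_i^{1/4-2\eta}\qquad\text{for }n_i\le k\le t_1-t .\]
Let $E_k$ be the set of points at which $S_k>0$ and, if $k\ge n_0$, also $S_k\ge k^\theta$. For $n_0$ large, we get $x+t\A\in E_k$ whenever $1\le k\le t_1-t$. Hence $\nu_j(E_k)\ge1-2k/\Pi$, which tends to $1$ as $j\to\infty$.

Since $A$ is closed, $S_k$ is upper semicontinuous. It also takes only finitely many values, so $E_k$ is closed. Thus $\nu(E_k)=1$ for every $k$, and $\nu$ is carried by the set in (b). By the mass distribution principle \cite{falconer}, that set has Hausdorff dimension at least $(1/2-4\eta)/(1+5\eta)$. Let $\eta\to0$.

Finally, $H(A,\A)$ contains the set in (b) and is contained in the set in (a). This proves Theorem \ref{main}. \qed

\section{Concluding Remarks}

Theorem \ref{main} can be read as a statement about the cylinder map
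\[(x,t)\mapsto(x+\A,\ t+f(x))\]
on $\T^2\times\R$. The starting points whose forward orbits escape upward project to a set of Hausdorff dimension $1/2$, and so do those whose forward orbits are bounded below. Escaping orbits of cylinder maps have been studied for specially constructed continuous cocycles \cite{FL}. Here the cocycle is given in advance.

For a ball in $\T^d$ the sums have typical size $n^{(d-1)/(2d)}$ \cite{DF}, and an orbit of length $n$ resolves the scale $n^{-1/d}$. This suggests that the strictly heavy set has dimension $(d-1)/2$, half the dimension of the boundary. We have not proved this for $d\ge3$. The main obstacle is Proposition \ref{remainder}, whose analogue would call for a moment of order $2d$ in place of the fourth moment.

The randomness of $r$ is used in Lemma \ref{fourth} and in \eqref{decay}. We do not know whether a disc can have exceptional radii. Analyticity of the boundary, as opposed to smoothness, is used only in Lemma \ref{sublevel}.

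\end{document}
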